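\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\SL}{\mathrm{SL}}

\title{Cogenerators for the cohomology of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomology ring of a toric hyperk\"ahler variety is cogenerated by integration over the components of its Lagrangian core. We study the corresponding problem for Nakajima varieties of Dynkin type, and identify the socle of the cohomology ring with a space of semi-invariants on an arc group. It follows that the core components rarely suffice: once the dimension vectors are doubled, they suffice only if the core is irreducible, and otherwise the number of cogenerators grows exponentially under dilation. In type $A_2$, a core with $K$ components requires exactly $2^{K-1}$ cogenerators. We also extend the positive result known for Springer fibers to a class of Spaltenstein varieties.
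\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cogenerators}
Let $H$ be a finite dimensional commutative graded $\C$-algebra with $H^0=\C$. A set of linear forms $\varphi$ on $H$ \emph{cogenerates} $H$ if $a=0$ is the only element such that $\varphi(ab)=0$ for all $\varphi$ and all $b\in H$. When $H$ is given as a quotient of a polynomial ring, a set of cogenerators determines all the relations.

For the cohomology of a smooth projective variety, the integral is a cogenerator by Poincar\'e duality. Now consider a symplectic variety that retracts onto a projective Lagrangian subvariety, its \emph{core}. The natural substitutes for the integral are the integrals over the irreducible components of the core. They are known to cogenerate in two basic cases.
\begin{itemize}
\item[(a)] Toric hyperk\"ahler varieties, by Hausel and Sturmfels~\cite[Theorem~7.1]{HS}. See also Proudfoot~\cite[\S3.5]{P}.
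\item[(b)] Slodowy varieties of type $A$, whose cores are Springer fibers, by Bergeron and Garsia~\cite{BG}.
\end{itemize}

For Nakajima varieties, generators of the cohomology ring are provided by McGerty and Nevins~\cite{MN}. The problem of finding cogenerators is studied by Fisher~\cite[\S4.3]{F}, who calls them hyperk\"ahler residues and gives an algorithm producing a complete list for any one variety. Two questions arise. Do (a) and (b) extend to Nakajima varieties? If not, what is a minimal set of cogenerators? We treat both questions for Dynkin graphs.

\subsection{Lagrangian cores and the socle}
Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$, with simply connected group $G$, and fix a Borel subgroup $B=TU$. To dimension vectors $(\mathbf v,\mathbf w)$ we attach the weights
\[
\lambda=\sum_i\mathbf w_i\varpi_i,\qquad \mu=\lambda-\sum_i\mathbf v_i\alpha_i .
\]
Write $\M(\lambda,\mu)$ for the smooth Nakajima variety, $2d$ for its dimension and $\fL(\lambda,\mu)$ for its core. We assume throughout that it is nonempty, and we set
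\[
H(\lambda,\mu)=H^*(\M(\lambda,\mu),\C).
\]

The variety carries a $\C^*$-action of weight $1$ on the symplectic form, which forces the core to be of pure dimension $d$. The number of its components is the weight multiplicity $K_{\lambda\mu}=\dim V(\lambda)_\mu$.

Let $\Soc H$ be the annihilator of $H^{>0}$. Every nonzero ideal meets the socle. Hence a set of forms cogenerates $H$ if and only if its restriction to $\Soc H$ spans the dual space, and the least number of cogenerators is $\dim\Soc H$. By pure dimensionality, the integrals over the components form a basis of the dual of $H^{2d}(\lambda,\mu)$. So they cogenerate exactly when the socle lies in degree $2d$, that is, when $H(\lambda,\mu)$ is a \emph{level} algebra.

\subsection{Arc groups}
For an affine variety $Y$, let $JY=Y(\C[[t]])$ be its arc space. We grade $\C[JY]$ by giving weight $j$ to Taylor coefficients of order $j$. Define
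\[
\cS(\lambda,\mu)=\bigl\{f\in\C[JG]\ \big|\ f(sgb)=\mu(s(0))\,f(g)\,\lambda(b(0))\ \ \forall s\in JT,\ b\in JB\bigr\},
\]
and let $\cS_j(\lambda,\mu)$ be its part of weight $j$.

\begin{thrm}\label{socle}
For every $j\ge0$ there is an isomorphism
\[
\Soc H(\lambda,\mu)\cap H^{2(d-j)}(\lambda,\mu)\cong\cS_j(\lambda,\mu).
\]
In particular, the core components cogenerate if and only if every $f\in\cS(\lambda,\mu)$ depends only on $g(0)$.
\end{thrm}

The spaces $\cS(\lambda,\mu)$ are the graded pieces of a ring, and they contain Wronskians. This gives control of the socle as $(\lambda,\mu)$ varies.

\begin{thrm}\label{dilation}
Let $N\ge2$. Then $H(N\lambda,N\mu)$ is level if and only if $\fL(\lambda,\mu)$ is irreducible. If $\fL(\lambda,\mu)$ is reducible, then $H(N\lambda,N\mu)$ requires at least $2^N$ cogenerators.
\end{thrm}

In contrast, the number of components of $\fL(N\lambda,N\mu)$ is bounded by a polynomial in $N$. In rank two the socle can be computed exactly.

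\begin{thrm}\label{ranktwo}
Let $\g=\mathfrak{sl}_3$ and $K=K_{\lambda\mu}$. Then
\[
\sum_{j\ge0}q^j\dim\cS_j(\lambda,\mu)=\sum_{k=0}^{K-1}\binom{K-1}{k}_{\!q}.
\]
Thus the least number of cogenerators is $2^{K-1}$, and the core components cogenerate if and only if there are at most two of them.
\end{thrm}

\subsection{Spaltenstein varieties}
For $\g=\mathfrak{sl}_m$, regard $\lambda$ as a partition with $\lambda_m=0$ and $\mu=(\mu_1,\dots,\mu_m)$ as a composition of the same size. By Maffei~\cite{M}, the core $\fL(\lambda,\mu)$ is the Spaltenstein variety of flags $F_\bullet$ with $\dim F_i/F_{i-1}=\mu_i$ and $xF_i\subseteq F_{i-1}$. Here $x$ is nilpotent and its Jordan type is the transpose of $\lambda$. The cohomology ring was presented by Brundan and Ostrik~\cite{BO}. Case (b) is the case where every $\mu_i$ equals $1$.

\begin{thrm}\label{spalt}
If at most two of the $\mu_i$ exceed $1$, then the cohomology ring of the Spaltenstein variety is cogenerated by the integrals over its irreducible components.
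\end{thrm}

The bound two is sharp, as Section~\ref{examples} shows.

Our results concern Dynkin graphs only. In rank at least three, Theorem~\ref{socle} describes the socle of every quiver variety, but we do not obtain a closed formula for its dimension or a list of all the level cases.

\subsection{Layout of the paper}
Section~\ref{prelim} collects the facts we use on quiver varieties and Weyl modules. Section~\ref{proofs} contains the proofs of the four theorems. Section~\ref{examples} gives examples.

\section{Preliminaries on quiver varieties and Weyl modules}\label{prelim}

\subsection{Nakajima varieties}\label{nak}
We use the following results of Nakajima~\cite{N94,N98,N01}. The variety $\M(\lambda,\mu)$ is connected, has no odd cohomology, and is homotopy equivalent to its core.

An orientation of the graph defines a $\C^*$-action of weight $1$ on the symplectic form. Its fixed components are smooth and projective, and every point has a limit as the parameter tends to $0$. The core is the union of the repelling sets of the fixed components, and each repelling set is irreducible and Lagrangian \cite[\S5]{N94}.

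\begin{lem}\label{irred}
If $\fL(\lambda,\mu)$ is irreducible, then $H(\lambda,\mu)$ is level.
\end{lem}

\begin{proof}
The repelling sets are disjoint, locally closed and of dimension $d$. So the components of the core correspond to the fixed components, and there is only one fixed component $F$. Its attracting set is the whole variety, so it has no repelling directions. Thus $\fL(\lambda,\mu)=F$ is smooth and projective, and Poincar\'e duality applies.
\end{proof}

Let $\mathcal V_i$ be the tautological bundles. By Kirwan surjectivity~\cite{MN}, their Chern characters generate $H(\lambda,\mu)$. The Cartan matrix $(c_{ij})$ is invertible. Hence the classes
\begin{equation}\label{gens}
\mathrm{ch}_k\Bigl(\sum_j c_{ij}\mathcal V_j\Bigr),\qquad k\ge1,
\end{equation}
also generate the ring.

\subsection{Weyl modules}\label{weyl}
Let $\h$ and $\mathfrak n$ be the Lie algebras of $T$ and $U$, with Chevalley generators $e_i,f_i,h_i$ of $\g$. The local Weyl module $W(\lambda)$ is the graded $\g[t]$-module generated by a vector $v_\lambda$ of degree $0$, subject to
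\begin{equation}\label{relations}
\mathfrak n[t]v_\lambda=0,\qquad (h\otimes t^k)v_\lambda=\delta_{k0}\lambda(h)v_\lambda,\qquad f_i^{\lambda(h_i)+1}v_\lambda=0.
\end{equation}
It is finite dimensional~\cite{CP}, and so it is a rational $JG$-module.

The next statement combines the action constructed by Varagnolo~\cite{V}, with all equivariant parameters set to zero, and the identification of the resulting module by Kodera and Naoi~\cite[\S4]{KN}. The latter rests on Nakajima's work~\cite{N01}.

\begin{prop}\label{standard}
There is an isomorphism $W(\lambda)\cong\bigoplus_\mu H_*(\fL(\lambda,\mu),\C)$. It identifies the subspace of weight $\mu$ and degree $j$ with $H_{2(d-j)}(\fL(\lambda,\mu),\C)$. For $k\ge1$, the element $h_i\otimes t^k$ acts by cap product with a nonzero multiple of the class \eqref{gens}.
\end{prop}

We also need the Borel--Weil description of Weyl modules. It is well known (compare \cite{BF}), and we include the short argument.

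\begin{lem}\label{BW}
The map $\varphi\mapsto\bigl(g\mapsto\varphi(gv_\lambda)\bigr)$ identifies $W(\lambda)^*$ with the space of $f\in\C[JG]$ such that $f(gb)=f(g)\lambda(b(0))$ for all $b\in JB$. Forms on the part of degree $j$ correspond to functions of weight $j$.
\end{lem}

\begin{proof}
The map is injective because $v_\lambda$ is cyclic. Let $f$ be right semi-invariant. Its right translates span a finite dimensional module, in which $f$ satisfies \eqref{relations}. So there is a homomorphism $W(\lambda)\to\C[JG]$ sending $v_\lambda$ to $f$. Composing it with evaluation at the identity gives a form $\varphi$ with $\varphi(gv_\lambda)=f(g)$. The statement on gradings follows from equivariance under the rescaling $t\mapsto at$.
\end{proof}

\subsection{Differentially homogeneous polynomials}
For $c\ge1$ and $N\ge0$, put
\[
\cD^c_N=\bigl\{P\in\C[J\C^{c+1}]\ \big|\ P(ax)=a(0)^NP(x)\ \ \forall a\in\C[[t]]^\times\bigr\}.
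\]
For $N\ge2$ this space contains the element
\begin{equation}\label{wronskian}
x_0(0)^{N-2}\bigl(x_0(0)x_1'(0)-x_1(0)x_0'(0)\bigr)
\end{equation}
of weight $1$. The dimension formula below is the Schmidt--Kolchin conjecture, proved by Etesse~\cite{E}. We derive it from the known size of Weyl modules.

\begin{lem}\label{SK}
We have $\dim\cD^c_N=(c+1)^N$. The graded dimension of $\cD^1_N$ is $\sum_k\binom Nk_q$.
\end{lem}

\begin{proof}
Take $G=\SL_{c+1}$ and $\lambda=N\varpi_1$. For $i\ge2$ we have $f_iv_\lambda=0$. Commuting with $\h[t]$ gives $(f_i\otimes t^k)v_\lambda=0$ for all $k$. So the functions in Lemma~\ref{BW} depend only on the first column $x$ of $g$, an arbitrary arc with $x(0)\ne0$. The locus $x(0)=0$ has codimension at least two, so these functions extend to polynomials. Hence $\cD^c_N\cong W(N\varpi_1)^*$ as graded spaces. Now apply the formulas of Chari--Loktev~\cite{CL} for the dimension and the graded character of Weyl modules of type $A$.
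\end{proof}

\section{The socle}\label{proofs}

\subsection{The proof of Theorem~\ref{socle}}
Write $H=H(\lambda,\mu)$. It is dual to $H_*=H_*(\fL(\lambda,\mu),\C)$. A class lies in the socle if and only if it vanishes on $H^{>0}\cap H_*$.

The classes \eqref{gens} generate the ideal $H^{>0}$. So Proposition~\ref{standard} identifies $H^{>0}\cap H_*$ with $t\h[t]\cdot W(\lambda)_\mu$. The socle therefore consists of the forms $\varphi\in W(\lambda)^*$ that are supported on the weight $\mu$ and vanish on $t\h[t]\cdot W(\lambda)$. These are exactly the forms satisfying
\[
\varphi\circ s=\mu(s(0))\,\varphi\qquad\text{for all }s\in JT.
\]
By Lemma~\ref{BW} they correspond to the elements of $\cS(\lambda,\mu)$, and cohomological degree $2(d-j)$ corresponds to weight $j$. Finally, the functions of weight $0$ are those that depend only on $g(0)$. \qed

\subsection{The proof of Theorem~\ref{dilation}}
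We view $V(\lambda)_\mu^*=\cS_0(\lambda,\mu)$ as the space of functions $f$ on $G$ with $f(sgb)=\mu(s)f(g)\lambda(b)$.

\begin{prop}\label{substitute}
Let $f_0,\dots,f_c\in V(\lambda)_\mu^*$ be algebraically independent, with $c\ge1$. Substituting the power series $f_i(g(t))$ for $x_i$ gives a graded injection
\[
\cD^c_N\longrightarrow\cS(N\lambda,N\mu).
\]
\end{prop}

\begin{proof}
Replacing $g$ by $sgb$ multiplies all the series $f_i(g(t))$ by the same unit $\mu(s(t))\lambda(b(t))$. So the substitution takes values in $\cS(N\lambda,N\mu)$, and it preserves weights.

The map $(f_0,\dots,f_c):G\to\C^{c+1}$ is dominant, and hence smooth on a dense open set. It therefore induces dominant maps on jets of every order. This gives injectivity.
\end{proof}

Suppose first that the core is reducible, so that $K_{\lambda\mu}\ge2$ and $\lambda\ne0$. Choose linearly independent $f_0,f_1\in V(\lambda)_\mu^*$. Their ratio is nonconstant, and right translation by $T$ scales both by the nontrivial character $\lambda$. So they are algebraically independent.

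By Proposition~\ref{substitute} and Lemma~\ref{SK}, we have $\dim\cS(N\lambda,N\mu)\ge2^N$. The image of \eqref{wronskian} is a nonzero element of weight $1$. By Theorem~\ref{socle}, the ring $H(N\lambda,N\mu)$ is not level.

Now suppose that $K_{\lambda\mu}=1$. By Weyl group invariance of multiplicities, we may take $\mu$ dominant when computing $K_{N\lambda,N\mu}$. We use the classification of Berenstein and Zelevinsky~\cite{BZ}. In simply laced type it says that $K_{\lambda\mu}=1$ if and only if every connected component of the support of $\lambda-\mu$ is of type $A$, and $\lambda$ restricts on it to a multiple of the fundamental weight of an end vertex.

This condition is unchanged by dilation. Hence $K_{N\lambda,N\mu}=1$, and Lemma~\ref{irred} shows that $H(N\lambda,N\mu)$ is level. \qed

Divisibility of the dimension vectors is not essential for the failure.

\begin{prop}\label{sum}
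Suppose that $(\lambda,\mu)=2(\lambda',\mu')+(\lambda'',\mu'')$, where $\lambda',\lambda''$ are dominant, $K_{\lambda'\mu'}\ge2$ and $K_{\lambda''\mu''}\ge1$. Then $H(\lambda,\mu)$ is not level.
\end{prop}

\begin{proof}
The argument above gives a nonzero element of $\cS_1(2\lambda',2\mu')$. Multiply it by a nonzero element of $\cS_0(\lambda'',\mu'')$. Since $\C[JG]$ is a domain, the product is a nonzero element of $\cS_1(\lambda,\mu)$.
\end{proof}

\subsection{The proof of Theorem~\ref{ranktwo}}
For $g\in\SL_3$, let $x$ be the first column of $g$ and $y$ the last row of $g^{-1}$. These functions identify $G/U$ with
\[
\{(x,y)\mid x\ne0,\ y\ne0,\ x_1y_1+x_2y_2+x_3y_3=0\}.
\]
On the right, $T$ scales $x$ by $\varpi_1$ and $y$ by $\varpi_2$. On the left, $\mathrm{diag}(s_1,s_2,s_3)$ scales $x_i$ by $s_i$ and $y_i$ by $s_i^{-1}$.

Put $p_i=x_iy_i$. Then $p=(p_1,p_2,p_3)$ takes values in the plane
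\[
\Pi=\{p_1+p_2+p_3=0\}.
\]
It is left $T$-invariant, and its right weight is the highest root $\theta$.

The space $V(\lambda)_\mu^*$ is spanned by the monomials $x^ay^b$ with prescribed $|a|$, $|b|$ and $a-b$. Hence
\[
V(\lambda)_\mu^*=M\cdot\C[\Pi]_n
\]
for some $n\ge0$. Here $M$ is a monomial that, for each $i$, involves at most one of $x_i$ and $y_i$. In particular $K=n+1$. We claim that
\begin{equation}\label{claim}
\cS(\lambda,\mu)=\{M(g(0))\,P(p)\mid P\in\cD^1_n\},
\end{equation}
where $\Pi$ is identified with $\C^2$.

The right-hand side is contained in the left-hand side, as in Proposition~\ref{substitute}. It is isomorphic to $\cD^1_n$, because $p$ is dominant.

Conversely, let $f\in\cS(\lambda,\mu)$. Work on the open set where all six coordinates $x_i(0),y_i(0)$ are nonzero. There $f/M(g(0))$ is invariant under $JT$ on the left, and has weight $n\theta$ under $JT$ on the right.

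On the corresponding open subset of $G/U$, the map $p$ is a trivial principal bundle for the torus $(\C^*)^3$ acting by $(x_i,y_i)\mapsto(s_ix_i,s_i^{-1}y_i)$. Units of $\C[[t]]$ have cube roots. So the arcs of this torus are generated by the left action of $JT$ and the right action of $J(\ker\theta)$. It follows that
\[
f=M(g(0))\,P(p),
\]
where $P$ is a function on $J\Pi$ that is regular away from the three divisors $p_i(0)=0$. Moreover $P(ap)=a(0)^nP(p)$ for all units $a$.

It remains to exclude poles. Fix $i$, and choose a coordinate $z\in\{x_i,y_i\}$ that does not occur in $M$. There is a point of $G/U$ at which $z=0$ and the other five coordinates are nonzero. At this point $M\ne0$, and $p$ is a submersion to $\Pi$. The induced maps on jets are then submersions above this point.

Since $f/M(g(0))$ is regular there, $P$ is regular at some point of the irreducible divisor $p_i(0)=0$. So $P$ has no pole along any of the three divisors, and $P\in\cD^1_n$. This proves \eqref{claim}.

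The graded dimension now follows from Lemma~\ref{SK}. The ring is level exactly when $2^{K-1}=K$, that is, when $K\le2$. \qed

\subsection{The proof of Theorem~\ref{spalt}}
Let $G=\SL_m$ and $f\in\cS(\lambda,\mu)$. By Theorem~\ref{socle}, we must show that $f(g)$ depends only on $g(0)$.

The first $m-1$ columns of $g$ determine the last one up to the right action of $JU$. So $f$ is a function of the $m\times(m-1)$ matrix $X$ formed by these columns. The matrices of rank less than $m-1$ have codimension two, so $f$ is a polynomial in the Taylor coefficients of $X$.

Every invertible diagonal arc is the product of a scalar arc and an element of $JT$, and $|\lambda|=|\mu|$. Therefore
\begin{equation}\label{GLsemi}
f(sX\beta)=\prod_i s_i(0)^{\mu_i}\prod_j\beta_{jj}(0)^{\lambda_j}\,f(X)
\end{equation}
for all diagonal $s\in J\mathrm{GL}_m$ and all upper triangular $\beta\in J\mathrm{GL}_{m-1}$.

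Consider a row $i$ with $\mu_i\le1$. If $\mu_i=0$, then $f$ does not involve this row. If $\mu_i=1$, then $f$ is linear in the Taylor coefficients of this row. Suppose that the highest order occurring among them is $k\ge1$. Multiplying the row by $1+t^k$ then changes $f$, contrary to \eqref{GLsemi}. Thus only the constant terms of such a row occur in $f$.

Choose two rows $a$ and $b$ that include all the rows with $\mu_i\ge2$. By density, we may assume that $a_1$, $b_1$ and $a_1b_j-a_jb_1$, for $j\ge2$, are units. Scale the two rows by units congruent to $1$ modulo $t$, so that $a_1$ and $b_1$ become constant. For each $j\ge2$, the equation
\[
\beta_{1j}\,(a_1,b_1)+\beta_{jj}\,(a_j,b_j)=(a_j(0),b_j(0))
\]
has a unique solution in $\C[[t]]^2$, and this solution is congruent to $(0,1)$ modulo $t$.

Let $\beta$ be the upper triangular matrix with these entries, with $\beta_{11}=1$ and with all other entries zero. Then $\beta(0)=1$, and the two chosen rows of $X\beta$ are constant. These operations change neither $f(X)$ nor $X(0)$. The other rows enter $f$ only through their constant terms. Hence $f(X)=f(X(0))$. \qed

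\section{Examples}\label{examples}

\subsection{A Spaltenstein fourfold}
Take the graph $A_2$ with $\mathbf v=\mathbf w=(2,2)$, so that $\lambda=2\theta$ and $\mu=0$. The quiver variety has dimension $8$. Its core is
\[
\{F_1\subset F_2\subset\C^6\mid \dim F_i=2i,\ \ x\C^6\subseteq F_2,\ \ xF_2\subseteq F_1,\ \ xF_1=0\},
\]
where $x$ has Jordan type $(2,2,1,1)$.

The core has three components, corresponding to the basis $p_1^2,\ p_1p_2,\ p_2^2$ of $V(2\theta)_0^*$. By Theorem~\ref{ranktwo}, the socle has dimension four. The extra class lies in $H^6$, and it corresponds to
\[
p_1(0)p_2'(0)-p_2(0)p_1'(0).
\]
This class is nonzero, and every multiple of it integrates to zero on every component of the core. The flag type is $(2,2,2)$, so the bound in Theorem~\ref{spalt} cannot be raised to three.

\subsection{Every Dynkin graph of rank at least two}
Let $\g$ have rank $r\ge2$ and highest root $\theta$. Then $K_{\theta0}=r$. By Proposition~\ref{sum}, the core components fail to cogenerate whenever $\lambda-2\theta$ is dominant and $\mu$ is a weight of $V(\lambda-2\theta)$.

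The zero weight functions of the adjoint representation are the coordinates of the projection from the minimal nilpotent orbit to $\h$. This projection is dominant: it is the moment map of $T$ on a symplectic variety, and $T$ acts with finite generic stabilizer. So Proposition~\ref{substitute} applies with $c=r-1$, and $H(N\theta,0)$ requires at least $r^N$ cogenerators. For $r=2$, this bound is attained by Theorem~\ref{ranktwo}.

\end{document}
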